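# Nine points on a nodal cubic: an elementary proof of the Sannai–Tanaka theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be any field. We show that
$$(xyz-x^3-y^3,\; ax^9+by^9):(xy)^\infty\ \subset\ k[a,b,x,y,z]$$
is a homogeneous prime ideal whose symbolic Rees algebra is not Noetherian. The proof uses a change of variables, a comparison of two coefficients, and a count of linear equations. It is the same for all fields.

## 1. Introduction

For a prime ideal $P$ of a polynomial ring $A$, put
$$P^{(n)}=P^nA_P\cap A,\qquad R_s(P)=\bigoplus_{n\ge0}P^{(n)}.$$
Cowsik [1] asked whether the symbolic Rees algebra $R_s(P)$ is always Noetherian.

### Previous results

Roberts [8] gave a counterexample in characteristic zero, building on Nagata's work [5]. Goto, Nishida and Watanabe [2] found monomial curve counterexamples, also in characteristic zero. Fields algebraic over a finite field remained open until the following result.

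**Theorem (Sannai–Tanaka [9, Theorems 1.2 and 3.7]).** *Let $k$ be a field. If $q\ge12$, or if $k$ is algebraically closed and $q\ge6$, then $k[x_1,\dots,x_q]$ has a homogeneous prime ideal $P$ such that $R_s(P)$ is not Noetherian.*

Their proof uses Totaro's nef line bundle over $\overline{\mathbb F}_p$ that is not semi-ample [12], Poonen's Bertini theorem [6], and the theory of Mori dream spaces.

The best previous result that I know is due to Hà and Trung [3, Theorem 1.4]. Over any field they construct a homogeneous prime of height two in five variables with $\operatorname{reg}P^{(n)}=\frac43n^2+O(n)$, and they observe that $R_s(P)$ is therefore not Noetherian. They start from a quartic with a triple point and a pencil of cubics whose members are all integral, and they exhibit suitable pencils over every prime field. They then use intersection theory and restriction of linear systems on the blowup of the base points; see [3, §1.4].

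### The result of this paper

**Theorem 1.** *Let $k$ be a field, let $D$ be a polynomial ring over $k$ in $r\ge0$ variables, and let $0\ne b\in D$. In the polynomial ring $A=D[a,x,y,z]$ put*
$$f=xyz-x^3-y^3,\qquad g=ax^9+by^9,$$
$$P=\{G\in A:\ (xy)^mG\in(f,g)\text{ for some }m\ge0\}.$$
*Then $P$ is a prime ideal of height two, and $R_s(P)$ is not Noetherian.*

For $q\ge5$, take $r=q-4$ and let $b$ be one of the variables of $D$. Then $f$ and $g$ are homogeneous in the standard grading, and hence so is $P$. This gives both cases of the Sannai–Tanaka theorem, with the bound $q\ge5$ over every field. Taking $D=k$ and $b=1$ gives an inhomogeneous example in four variables.

### What is new and what is borrowed

The example and its proof are new. The bound of five variables is already in [3].

Obtaining infinite generation from a divisor class of infinite order on a cubic goes back to Rees [7]. The shape of the final argument below is Nagata's [5], in the nine-point form due to Steinberg [10] and Mukai [4]. Steinberg already worked with singular cubics. Over finite fields, classes of infinite order on the generic member of a cubic pencil are used by Totaro [11] and by Hà and Trung [3]. The latter also find their new generators in degree $3n+1$, as we do.

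The simplification is to *fix a nodal cubic and let the nine points move*, as the roots of the single binomial $a+bu^9$. This removes two difficulties.

* The binomial is linear in the variable $a$. So one change of variables shows that $P$ is prime and computes all its symbolic powers.
* The infinite-order condition becomes $a^n\ne b^n$, which holds because $a$ is a variable.

No pencil or general position has to be arranged, and no intersection theory or cohomology is needed. The proof uses only linear algebra, localization, and unique factorization of polynomials. None of the cited results is used.

## 2. Proof of Theorem 1

### Step 1. The symbolic powers

In $B=A[1/xy]$ put
$$s=x^2/y,\qquad u=y/x,\qquad w=f/x^3,\qquad h=g/x^9=a+bu^9.$$
This change of variables has the inverse
$$x=su,\qquad y=su^2,\qquad z=s(1+u^3+w),\qquad a=h-bu^9. \tag{1}$$
So $B$ is the polynomial ring in $w,h$ over the domain $D[s^{\pm1},u^{\pm1}]$. Hence $Q=(w,h)B=(f,g)B$ is a prime of height two, and so is $P=Q\cap A$.

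The ideal $Q^n$ consists of the polynomials with no term of degree less than $n$ in $w,h$. Lowest degrees add under multiplication, so $HG\in Q^n$ and $H\notin Q$ imply $G\in Q^n$. Thus $Q^nB_Q\cap B=Q^n$. Since $A_P=B_Q$, we obtain
$$P^{(n)}=Q^n\cap A .$$

### Step 2. A membership test

Now invert the nonzero elements of $D[a]$. Let $K$ be the fraction field of $D[a]$, and put $S=K[x,y,z]$ and $I_n=P^{(n)}S$. Localization commutes with finite intersections, so
$$I_n=(w,h)^n\,K[s^{\pm1},u^{\pm1},w]\ \cap\ S .$$
Here $h=a+bu^9\in K[u]$ has degree $9$ and is coprime to $u$.

From now on a *form* is a homogeneous polynomial in $x,y,z$ over $K$. Each $I_n$ is generated by forms, because $w$ and $h$ are homogeneous of degree $0$ in $x,y,z$.

By (1), a form $G$ of degree $d$ can be written as
$$G=s^d\sum_{j\ge0}G_j(u)\,w^j,\qquad G_j\in K[u].$$
A polynomial in $w$ lies in $(w,h)^n$ exactly when $h^{n-j}$ divides its coefficient of $w^j$ for each $j<n$. Since $s$ is a unit and $h$ is coprime to $u$, this gives
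$$G\in I_n\iff h^{\,n-j}\text{ divides }G_j\text{ in }K[u]\ \text{ for }0\le j<n. \tag{2}$$
Note that $G\mapsto G_0=G(u,u^2,1+u^3)$ is given by a ring homomorphism $S\to K[u]$.

### Step 3. Three consequences of the test

Let $V_n$ be the $K$-vector space of forms of degree $3n+1$ in $I_n$.

**(A)** *For every $n\geq 0$, $\dim_KV_n\ge3n+3$.*

Divisibility of $G_j$ by $h^{n-j}$ is expressed by $9(n-j)$ linear equations in the coefficients of $G$. By (2),
$$\dim_K V_n\ \ge\ \binom{3n+3}{2}-9\binom{n+1}{2}=3n+3 .$$

**(B)** *If $n\ge1$ and $G\in I_n$ is a form of degree $d\le3n$, then $G_0=0$.*

A monomial $x^iy^jz^l$ of degree $d$ maps to $u^{i+2j}(1+u^3)^l$. The lowest exponent of this polynomial is $i+2j$, and the highest is $3d-2i-j$. So $\deg G_0\le3d$, and only the monomial $z^d$ contributes to the exponents $0$ and $3d$. Hence
$$\text{the coefficients of }u^0\text{ and }u^{3d}\text{ in }G_0\text{ are equal.} \tag{3}$$
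This much holds for every form of degree $d$.

Suppose $G_0\ne0$. By (2), $G_0$ is divisible by $h^n$, which has degree $9n\ge3d$. Therefore $d=3n$ and $G_0=c\,(a+bu^9)^n$ with $c\in K^\times$. Now (3) says that $a^n=b^n$. This is false, since $b\in D$ and $a$ is a variable over $D$.

**(C)** *If $n\ge1$, $G\in V_n$ and $G_0=0$, then $G\in fV_{n-1}$.*

Since $G_0=0$, the element $w=f/x^3$ divides $G$ in $S[1/xy]$. As $f$ is coprime to $xy$, we get $G=fH$ for a form $H$ of degree $3n-2$. From $f=s^3u^3w$ we have $G_{j+1}=u^3H_j$. So $h^{n-1-j}$ divides $H_j$ for $0\le j<n-1$, and $H\in V_{n-1}$ by (2).

### Step 4. Conclusion

Suppose that $R_s(P)$ is Noetherian. Then its ideal $\bigoplus_{n\ge1}P^{(n)}$ is generated in degrees at most some $N\ge1$. Hence for every $n>N$,
$$P^{(n)}=\sum_{i=1}^{n-1}P^{(i)}P^{(n-i)}. \tag{4}$$
Extending to $S$ gives $I_n=\sum_{i=1}^{n-1}I_iI_{n-i}$. So $V_n$ is spanned by products $HH'$ of forms $H\in I_i$ and $H'\in I_{n-i}$, with $0<i<n$ and
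$$\deg H+\deg H'=3n+1.$$
In each such product, $\deg H\le3i$ or $\deg H'\le3(n-i)$. By (B), $(HH')_0=H_0H'_0=0$. Thus $G_0=0$ for all $G\in V_n$, and (C) gives $V_n\subseteq fV_{n-1}$.

It follows that $\dim V_n\le\dim V_{n-1}$ for all $n>N$. This contradicts (A). $\qquad\blacksquare$

## 3. Remarks

These remarks are not needed for the proof.

**1. A new generator is needed in every degree.** Let $G\in V_n$ with $n\ge1$. By (2) and the bound $\deg G_0\le 9n+3$,
$$G_0=h^n(c_0+c_1u+c_2u^2+c_3u^3),\qquad c_i\in K.$$
By (3), $a^nc_0=b^nc_3$. So these polynomials $G_0$ span a space of dimension at most $3$, and (C) gives $\dim V_n\le\dim V_{n-1}+3$. Together with $\dim V_0=3$ and (A), this shows that $\dim V_n=3n+3$ for all $n$. Step 4 shows that (4) implies $\dim V_n\le\dim V_{n-1}$. Therefore (4) fails for every $n\ge2$.

**2. A parametrization.** Setting $w=h=0$ in (1) shows that $P$ is the kernel of the $D$-algebra map
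$$A\to D[s,u],\qquad (x,y,z,a)\mapsto\bigl(su,\ su^2,\ s(1+u^3),\ -bu^9\bigr).$$

**3. The geometry.** The cubic $f=0$ is the folium of Descartes. Its node is obtained by identifying the parameter values $u=0$ and $u=\infty$, and (3) records this identification. The equation $h=0$ defines nine points on it, counted with multiplicity, whose parameters have product $-a/b$. Claim (B) uses that this product is not a root of unity. No nonzero element of $\overline{\mathbb F}_p$ has that property, which is why we take $a$ to be a variable of the polynomial ring. The individual roots of $h$ are never used, so its inseparability in characteristic $3$ does not matter.

**4. Scope.** The argument bypasses the intermediate result of Sannai and Tanaka on blowups along smooth curves [9, Theorem 3.6] and does not reprove it. Nor does it reprove the regularity estimates of [3].
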